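\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{explanation}[theorem]{Explanation}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Perm}{\mathsf{PermCat}}
\newcommand{\Permsg}{\mathsf{PermCat}^{\mathsf{sg}}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Fib}{\mathsf{PFib}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\DCat}{\D\text{-}\Cat}
\newcommand{\GCat}{\Gamma\text{-}\Cat}
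\newcommand{\gro}{{\textstyle\int}}
\newcommand{\grod}{{\textstyle\int_{\D}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tu}{\mathbf{1}}

\title[Symmetry of the Grothendieck Construction]{Symmetry of the Bipermutative
Grothendieck Construction and Rectification of Pseudo Symmetric Multifunctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yau proved that the Grothendieck construction over a small tight bipermutative
category is a non-symmetric $\Cat$-multiequivalence onto permutative opfibrations,
and a pseudo symmetric $\Cat$-multifunctor to permutative categories. We remove the
tightness hypothesis, allow the base to vary, and make the multiequivalence symmetric.

We then determine when the pseudo symmetry can be removed. A pseudo symmetric
$\Cat$-multifunctor to permutative categories is equivalent to a symmetric one with
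the same domain if and only if its pseudo symmetry isomorphisms are identities at
fixed points. For the Grothendieck construction this says that the multiplicative
self-braiding of every object of the base is the identity. We also give exact criteria
for strict symmetry and, in the tight case, for symmetry up to stable equivalence.

As an application, inverse $K$-theory has no symmetric model, which answers a question
of Yau. Its best symmetric approximation exists and has $K$-theory
$\tau_{\le1}(H\ZZ\wedge-)$.
\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck construction turns a functor $X\colon\D\to\Cat$ into a split
opfibration $\gro X\to\D$. Yau \cite{yau} studied it when $(\D,\oplus,\otimes)$ is a
small bipermutative category that is \emph{tight}, meaning that its factorization
morphisms are invertible. He constructed a $\Cat$-multicategory $\DCat$ of symmetric
monoidal functors $(\D,\oplus)\to\Cat$ and proved the following.
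\begin{itemize}
\item The construction $\grod$ is a non-symmetric $\Cat$-multiequivalence from $\DCat$
to a non-symmetric $\Cat$-multicategory $\Fib(\D)$ of permutative opfibrations.
\item With values in permutative categories, $\grod$ is pseudo symmetric. It is
symmetric if the multiplicative braiding $\beta$ is the identity, and only if
$a\otimes b=b\otimes a$ for all objects.
\item Mandell's inverse $K$-theory $\cP$ is pseudo symmetric and not symmetric.
\end{itemize}

\subsection*{Purpose and Main Results}
We strengthen each of these statements. Multicategories and multifunctors are symmetric
unless we say otherwise.

\subsubsection*{A symmetric multiequivalence}
We define $\Cat$-multicategories $\Ind$ and $\Fib$ of symmetric monoidal indexed
categories and of permutative opfibrations, over all small permutative bases at once.

\begin{mainthm}[Theorems \ref{thm:global} and \ref{thm:fixed}]\label{A}
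The Grothendieck construction $\Ind\to\Fib$ is a $\Cat$-multiequivalence. For every
small bipermutative category $\D$, tight or not, $\DCat$ and $\Fib(\D)$ are
$\Cat$-multicategories,
\[\grod\colon\DCat\longrightarrow\Fib(\D)\]
is a $\Cat$-multiequivalence, and the total category multifunctor $\Fib(\D)\to\Perm$
is pseudo symmetric.
\end{mainthm}

This supplies, for split opfibrations, the global and operadic extensions asked for in
\cite[Appendix A]{yau}. It also shows that symmetry is lost only when the projection to
$\D$ is forgotten.

\subsubsection*{Rectification}
Let $F\colon\M\to\Perm$ be pseudo symmetric. If a permutation $\sigma$ fixes both a
1-cell $\phi$ and a tuple of objects $x$, then the pseudo symmetry isomorphism is an
automorphism of $(F\phi)(x)$. We call it an \emph{isotropy automorphism}.

\begin{mainthm}[Theorem \ref{thm:rect}]\label{B}
A pseudo symmetric $\Cat$-multifunctor $\M\to\Perm$ is equivalent to a
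$\Cat$-multifunctor if and only if all its isotropy automorphisms are identities.
\end{mainthm}

Theorem \ref{thm:stable} is the counterpart for stable equivalence. It involves
\emph{strict 1-types}, by which we mean spectra equivalent to $HA\vee\Sigma HB$ for
abelian groups $A$ and $B$.

\subsubsection*{Exact criteria for symmetry}

\begin{mainthm}[Theorem \ref{thm:criteria}]\label{C}
Let $\D$ be a small bipermutative category, and regard $\grod$ as taking values in
permutative categories.
\begin{enumerate}
\item It is a $\Cat$-multifunctor if and only if $\beta_{a,b}$ is an identity for all
$a,b$.
\item It is equivalent to a $\Cat$-multifunctor if and only if $\beta_{a,a}$ is an
identity for all $a$.
\item For tight $\D$, it is stably equivalent to a $\Cat$-multifunctor if and only if
each $K(\gro X)$ is a strict 1-type in which every isotropy automorphism represents zero.
\end{enumerate}
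\end{mainthm}

\subsubsection*{Application to inverse $K$-theory}
The last question in \cite[Appendix A]{yau} asks for a $\Cat$-multifunctor
$\GCat\to\Permsg$ that is naturally stably equivalent to $\cP$.

\begin{mainthm}[Theorem \ref{thm:invK}]\label{D}
Every multifunctor $\GCat\to\Permsg$ takes values whose $K$-theory spectra are strict
1-types, so none is stably equivalent to $\cP$. This bound is attained: there is a
$\Cat$-multifunctor $\cQ$ with $K\cQ X\simeq\tau_{\le1}(H\ZZ\wedge K\cP X)$, naturally
in $X$.
\end{mainthm}

The table compares these results with those of \cite{yau}.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
& \cite{yau} & this paper\\ \hline
base & fixed and tight & variable, or any bipermutative\\ \hline
multiequivalence & non-symmetric & symmetric\\ \hline
$\grod$ is symmetric & if $\beta=1$ & if and only if $\beta=1$\\ \hline
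\quad up to equivalence & not treated & if and only if all $\beta_{a,a}=1$\\ \hline
symmetric model of $\cP$ & open & none; best approximation is $\cQ$\\ \hline
\end{tabular}
\end{center}

\subsection*{Related Literature}
The closest later work is Manco's coherence theorem \cite{manco}. It identifies pseudo
symmetric $\Cat$-multifunctors out of $\M$ with symmetric ones out of $\M\times E\Sigma$,
where $E\Sigma$ is the Barratt--Eccles operad. Thus symmetry can always be achieved by
enlarging the domain. Theorem \ref{B} decides when the domain can be kept.

The monoidal Grothendieck construction, over fixed and varying bases, is due to Moeller
and Vasilakopoulou \cite{mv}. Operadic and $\infty$-categorical versions are in
\cite{hs,ramzi}, and a version for rig categories is anticipated in \cite{cfmm}. Our
formulas in Section \ref{sec:global} extend those of \cite[Chapters 6--8]{yau}. Johnson
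and Yau \cite{jy-inv} proved that $\cP$ is a non-symmetric $\Cat$-multifunctor.

Strictifying by means of formal words is a classical method; see \cite{isbell}. That
trivial self-braidings permit strict commutativity goes back to Deligne's treatment of
Picard groupoids \cite[\S1.4]{deligne}. Theorem \ref{B} is a multicategorical form of
that principle.

\subsection*{Organization}
Section \ref{sec:prelim} records the results we quote. Sections \ref{sec:global} and
\ref{sec:fixed} prove Theorem \ref{A}. Sections \ref{sec:rect} and \ref{sec:stable}
treat rectification and do not depend on Theorem \ref{A}. Sections \ref{sec:criteria}
and \ref{sec:invK} contain the applications. The appendix lists two cases that we do not
settle.

\section{Preliminaries on Multicategories and $K$-Theory}\label{sec:prelim}

\subsection*{Permutative Categories}
For a tuple $x=(x_1,\dots,x_n)$ and $\sigma\in\Sigma_n$, write
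$x\sigma=(x_{\sigma(1)},\dots,x_{\sigma(n)})$. Replacing $x_i$ by $y$ gives the tuple
$x\circ_i y$. Multicategorical composition is written $\gamma$. Permutative categories
are written $(C,\oplus,0,\xi)$.

We use the $\Cat$-multicategory $\Perm$ of \cite{em}, as presented in \cite[\S6.1]{yau}.
An $n$-ary 1-cell is an \emph{$n$-linear functor} $H\colon\prod_j C_j\to C$. It sends
tuples with an entry $0$ or $1_0$ to $0$ or $1_0$, and it has natural linearity constraints
\[H^2_i\colon H(x)\oplus H(x\circ_i x_i')\longrightarrow H\big(x\circ_i(x_i\oplus x_i')\big).\]
These satisfy unity, associativity, symmetry, and 2-by-2 axioms. The last says that
applying $H^2_i$ and $H^2_k$ in the two possible orders gives the same morphism, up to
exchanging the middle two of the four summands. The 2-cells are natural transformations
that commute with the constraints and are identities at tuples with an entry $0$. In
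arity $0$ the cells are the objects and morphisms of $C$. Permutations act by
$(H\sigma)(x\sigma)=H(x)$. Requiring invertible constraints defines $\Permsg$.

A small bipermutative category $\D$ is the same as a $\Cat$-multifunctor
$E\Sigma\to\Perm$, and it is tight exactly when this lands in $\Permsg$; see
\cite[Theorem 3.8]{em} and \cite[\S10.4]{yau}. Here $E\Sigma_n$ has object set $\Sigma_n$
and exactly one morphism between any two objects. The identity permutation is sent to the
$n$-fold product $\mu_n$. The morphism $\sigma\to\mathrm{id}$ is sent to a 2-cell
$\beta_\sigma\colon\mu_n\sigma\to\mu_n$, whose component at $a\sigma$ is the coherence
isomorphism
\[\beta_\sigma(a)\colon a_1\otimes\dots\otimes a_n\longrightarrow
a_{\sigma(1)}\otimes\dots\otimes a_{\sigma(n)}.\]

\begin{theorem}[{\cite[\S3.4]{yau}}]\label{thm:whitehead}
A $\Cat$-multifunctor is a $\Cat$-multiequivalence exactly when it is essentially
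surjective and all its functors between multimorphism categories are isomorphisms.
\end{theorem}

\subsection*{Pseudo Symmetry}
A \emph{pseudo symmetric $\Cat$-multifunctor} $F$ \cite[\S4.1]{yau} strictly preserves
units and composition. It has invertible 2-cells
$F_{\sigma;\phi}\colon F(\phi\sigma)\to(F\phi)\sigma$, natural in $\phi$, with
\begin{align}
F_{\mathrm{id};\phi}=1,\qquad F_{\sigma\tau;\phi}&=(F_{\sigma;\phi}\,\tau)\circ F_{\tau;\phi\sigma},\label{P1}\\
F_{\bar\sigma;\gamma(\psi;\phi_1,\dots,\phi_n)}&=\gamma(F_{\sigma;\psi};1,\dots,1),\label{P2}\\
F_{\tau_1\times\dots\times\tau_n;\gamma(\psi;\phi_1,\dots,\phi_n)}
&=\gamma(1;F_{\tau_1;\phi_1},\dots,F_{\tau_n;\phi_n}).\label{P3}
\end{align}
Here $\bar\sigma$ is the block permutation induced by $\sigma$. When the codomain is
$\Perm$, we write the components as
\[F_{\sigma;\phi}(x)\colon F(\phi\sigma)(x\sigma)\longrightarrow(F\phi)(x).\]
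A \emph{transformation} $\theta\colon F\to F'$ means a pseudo symmetric
$\Cat$-multinatural transformation \cite[\S4.2]{yau}. Its components $FX\to F'X$ commute
strictly with all 1-cells and 2-cells, and
$\theta(F_{\sigma;\phi}(x))=F'_{\sigma;\phi}(\theta x)$.

\begin{definition}
Two pseudo symmetric $\Cat$-multifunctors $\M\to\Perm$ are \emph{equivalent} if they are
joined by a finite zigzag of transformations whose components are equivalences of
categories. Two with codomain $\Permsg$ are \emph{stably equivalent} if they are joined
by a finite zigzag, with codomain $\Permsg$ throughout, whose components induce
equivalences of $K$-theory spectra.
\end{definition}

\begin{convention}
Rectification uses formal expressions in the 1-cells of $\M$. When $\M$ is large we pass,
as in \cite[\S1.1]{yau}, to a universe in which it is small. The categories so constructed
are equivalent to categories that are small in the original universe. Our non-existence
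statements hold in every universe.
\end{convention}

\subsection*{$K$-Theory}
Let $KC$ be the Segal $K$-theory spectrum of $C$, and let $BC_a$ be the component of an
object $a$ in the classifying space. We use three facts.
\begin{itemize}
\item[(K1)] There is a natural isomorphism
$H_*(\Omega^\infty KC)\cong H_*(BC)[(\pi_0C)^{-1}]$ \cite{ms}. Hence $\pi_0KC$ is the
group completion of $\pi_0C$, and $\pi_1KC$ is the filtered colimit of the groups
$H_1(BC_a)$ under translation. A 1-linear functor that induces an isomorphism on localized
homology is a stable equivalence. If $\pi_0C$ is a group, then $BC\simeq\Omega^\infty KC$.
\item[(K2)] The loop $\xi_{a,a}$ represents $\eta\cdot[a]$, where $\eta$ is the stable Hopf
map. For a spectrum with homotopy only in degrees $0$ and $1$, the map
$\eta\colon\pi_0/2\to\pi_1$ is the $k$-invariant \cite{jo}. So a connective spectrum is a
strict 1-type exactly when $\pi_n=0$ for $n\ge2$ and $\eta\pi_0=0$.
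\item[(K3)] For a $\Gamma$-category $X$, the spectrum $K\cP X$ is naturally equivalent to
the spectrum of the $\Gamma$-space $BX$. Every connective spectrum arises in this way
\cite{mandell}.
\end{itemize}

\section{The Global Grothendieck Construction is a $\Cat$-Multiequivalence}\label{sec:global}

In this section the base varies. Permuting the inputs of a 1-cell then permutes the inputs
of its base functor as well, so symmetry holds strictly. We first define the two
multicategories and then compare them.

\subsection*{Permutative Opfibrations}
Following \cite[\S7.1]{yau}, a \emph{permutative opfibration} is a strict symmetric monoidal
split opfibration $p\colon E\to B$ of small permutative categories in which the braidings
are chosen lifts and sums of chosen lifts are chosen lifts. Splitness says that identities
and composites of chosen lifts are chosen lifts. We repeatedly use that
\begin{equation}\label{unique}
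\text{a chosen lift is determined by its source and its image in $B$.}
\end{equation}

\begin{definition}
The objects of $\Fib$ are the permutative opfibrations. An $n$-ary 1-cell
$(p_1,\dots,p_n)\to p$ is a pair $(H,L)$ of $n$-linear functors, $H$ between the bases and
$L$ between the total categories, such that:
\begin{itemize}
\item $pL=H\circ\prod_j p_j$ as $n$-linear functors;
\item $L$ sends tuples of chosen lifts to chosen lifts;
\item the components of the constraints $L^2_i$ are chosen lifts.
\end{itemize}
A 2-cell is a pair $(\omega,\Omega)$ of 2-cells of $\Perm$ with
$p\Omega=\omega\circ\prod_jp_j$. Units, compositions, and permutations are those of $\Perm$
in each coordinate.
\end{definition}

\begin{lemma}
$\Fib$ is a $\Cat$-multicategory.
\end{lemma}
\begin{proof}
The three conditions hold for identities and are unaffected by permuting inputs. The first
two are preserved by composition. A constraint of $\gamma(L;L_1,\dots,L_n)$ has the form
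$L(1,\dots,(L_j)^2_i,\dots,1)\circ L^2_j$, which is a composite of chosen lifts. So the
third is preserved too. The axioms hold in each coordinate.
\end{proof}

\subsection*{Indexed Categories}
For a lax symmetric monoidal functor $X\colon(B,\oplus)\to(\Cat,\times)$, write $f_*=Xf$,
write $e\in X0$ for the unit object, and write $x+y\in X(a\oplus b)$ for the value of the
monoidal constraint. The category $\gro X$ has objects $(a,x)$ with $x\in Xa$, and morphisms
$(f,u)\colon(a,x)\to(b,y)$ with $u\colon f_*x\to y$. It is a permutative opfibration over
$B$, with sum $(a\oplus b,x+y)$, braiding $(\xi,1)$, and chosen lifts $(f,1)$
\cite[\S\S6.2, 7.4]{yau}.

\begin{definition}
The objects of $\Ind$ are such pairs $(B,X)$. An $n$-ary 1-cell
$((B_j,X_j))_{j}\to(B,Z)$ is an $n$-linear functor $H\colon\prod_jB_j\to B$ together with
functors $\phi\colon\prod_jX_ja_j\to Z(Ha)$, strictly natural in $a$. We require
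\begin{align}
\phi(x\circ_ie)&=e,\label{I1}\\
\phi(x'')&=(H^2_i)_*\big(\phi(x)+\phi(x')\big),\label{I2}
\end{align}
where $x'=x\circ_ix_i'$ and $x''=x\circ_i(x_i+x_i')$. The same equations are required for
morphisms, with $1_e$ in place of $e$.

A 2-cell $(H,\phi)\to(H',\phi')$ is a 2-cell $\omega\colon H\to H'$ of $\Perm$ together with
morphisms $\Phi_x\colon\omega_*\phi(x)\to\phi'(x)$, natural in $x$, such that
\begin{equation}\label{I3}
\Phi_{f_*x}=(H'f)_*\Phi_x,\qquad \Phi_{x\circ_ie}=1_e,\qquad
\Phi_{x''}=(H'^{\,2}_i)_*(\Phi_x+\Phi_{x'}).
\end{equation}
Composition of 1-cells is composition of functors, and permutations act on the arguments.
The vertical composite of $(\omega,\Phi)$ and $(\omega',\Phi')$ is
$(\omega'\omega,\Phi'\circ\omega'_*\Phi)$. The multicategorical composite of $(\omega,\Phi)$
with 2-cells $(\omega_j,\Phi_j)$ is
\[\big(\gamma(\omega;\omega_1,\dots,\omega_n),\ \Phi\circ\omega_*\phi(\Phi_1,\dots,\Phi_n)\big).\]
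\end{definition}

\begin{explanation}
The additivity axiom in \cite[\S5.2]{yau} pushes $\phi(x'')$ forward along the inverse of
$H^2_i$. Written as \eqref{I2}, it needs no inverse. This is why tightness can be dropped.
\end{explanation}

The Grothendieck construction of $(H,\phi)$ is $(H,L)$, and that of $(\omega,\Phi)$ is
$(\omega,\Omega)$, where
\begin{equation}\label{formulas}
\begin{aligned}
L(a,x)&=(Ha,\phi x),&\qquad L^2_i&=(H^2_i,1),\\
L(f,u)&=(Hf,\phi u),& \Omega_{(a,x)}&=(\omega_a,\Phi_x).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:cells}
The formulas \eqref{formulas} are bijections from the 1-cells and 2-cells of $\Ind$ to the
1-cells and 2-cells of $\Fib$ between the corresponding Grothendieck constructions.
\end{lemma}
\begin{proof}
Every morphism $(f,u)$ is the composite of the chosen lift $(f,1)$ and the vertical morphism
$(1,u)$. Naturality can therefore be checked on these two kinds separately.

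\emph{Functors.} Let $L$ be a functor over $H$ that preserves chosen lifts. Restricting it to
fibers gives functors $\phi$. Apply $L$ to the identity
$(f,1)(1,u)=(1,f_*u)(f,1)$. By \eqref{unique} we obtain $\phi f_*=(Hf)_*\phi$, and $L$ is
given by \eqref{formulas}. Conversely, every natural $\phi$ defines such a functor. The
condition that $L$ sends tuples with an entry $0$ or $1_0$ to $0$ or $1_0$ is \eqref{I1}.

\emph{Constraints.} By \eqref{unique} the only possible constraint is $(H^2_i,1)$. It has
the required target exactly when \eqref{I2} holds on objects. It is natural in vertical
morphisms exactly when \eqref{I2} holds on morphisms.

It remains to consider naturality in chosen lifts and the four constraint axioms. Each is an
equation between two morphisms with the same source. Both sides are built from chosen lifts by
composition, $\oplus$, and $L$, so both are chosen lifts. They lie over the two sides of the
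same equation for $H$. Hence they agree by \eqref{unique}.

\emph{2-Cells.} A family of morphisms over $\omega$ has the form $(\omega_a,\Phi_x)$. Its
naturality in vertical morphisms is the naturality of $\Phi$ in $x$. Its naturality in chosen
lifts, its unity axiom, and its compatibility with constraints are, in that order, the three
equations \eqref{I3}.
\end{proof}

\begin{theorem}\label{thm:global}
$\Ind$ is a $\Cat$-multicategory, and $\gro\colon\Ind\to\Fib$ is a $\Cat$-multiequivalence
that commutes with the base projections to $\Perm$. Its pullback along any $\Cat$-multifunctor
$\mathsf{O}\to\Perm$ is again a $\Cat$-multiequivalence.
\end{theorem}
\begin{proof}
Composition in $\gro Z$ is $(g,v)(f,u)=(gf,v\circ g_*u)$. So the bijections of Lemma
\ref{lem:cells} carry the units, compositions, and permutations of $\Ind$ to those of $\Fib$.
It follows that these operations are well defined in $\Ind$ and satisfy the axioms, and that
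$\gro$ is a $\Cat$-multifunctor which is an isomorphism on multimorphism categories.

For a permutative opfibration $p\colon E\to B$, put $Xa=p^{-1}(a)$, define $f_*$ by the chosen
lifts, and put $x+y=x\oplus y$. Then $X$ is symmetric monoidal, and $(a,x)\mapsto x$ is a
strict symmetric monoidal isomorphism $\gro X\to E$ over $B$ that preserves chosen lifts. This
is proved in \cite[\S8.1]{yau}, using only the permutative structure of the base. Theorem
\ref{thm:whitehead} now applies. It applies to each pullback as well, because the isomorphism
$\gro X\to E$ lies over the identity of $B$.
\end{proof}

\section{Symmetry over a Fixed Bipermutative Category}\label{sec:fixed}

Fix a small bipermutative category $\D$. Permuting the inputs of a 1-cell over $\mu_n$ gives a
1-cell over $\mu_n\sigma$. We bring it back over $\mu_n$ by lifting $\beta_\sigma$. Call a
2-cell $(\omega,\Omega)$ of $\Fib$ \emph{chosen} if the components of $\Omega$ are chosen lifts.

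\begin{lemma}\label{lem:transport}
For a 1-cell $(H,L)$ of $\Fib$ and a 2-cell $\omega\colon H\to H'$ of $\Perm$, there is a unique
chosen 2-cell $(H,L)\to(H',\omega_!L)$ over $\omega$. Chosen 2-cells include the identities and
are closed under vertical composition, $\gamma$, and permutations. A chosen 2-cell over an
invertible 2-cell is invertible.
\end{lemma}
\begin{proof}
We may work in $\Ind$, where a 2-cell is chosen exactly when $\Phi$ is the identity. This forces
$\phi'=\omega_*\phi$. This family is natural because $\omega$ is. It satisfies \eqref{I1} because
$\omega_a=1_0$ when some $a_i=0$. It satisfies \eqref{I2} because
\[\omega_*(H^2_i)_*(\phi x+\phi x')=(H'^{\,2}_i)_*(\omega\oplus\omega)_*(\phi x+\phi x')
=(H'^{\,2}_i)_*(\phi'x+\phi'x').\]
Identity morphisms satisfy \eqref{I3}, so the chosen 2-cell exists.

A component of $\gamma(\Omega;\Omega_1,\dots,\Omega_n)$ has the form
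$\Omega\circ L(\Omega_1,\dots,\Omega_n)$, a composite of chosen lifts. The other closure
properties are immediate. The chosen 2-cell over $\omega^{-1}$ is an inverse, by uniqueness.
\end{proof}

\begin{definition}
Let $\Fib(\D)$ consist of the objects of $\Fib$ over $(\D,\oplus)$, the $n$-ary 1-cells over
$\mu_n$, and the 2-cells over $1_{\mu_n}$. Define $\DCat$ in the same way from $\Ind$. Both are
closed under composition. For an $n$-ary 1-cell $L$ of $\Fib(\D)$, put
\[L*\sigma=(\beta_\sigma)_!(L\sigma),\]
and let $c_{\sigma,L}\colon L\sigma\to L*\sigma$ be the chosen 2-cell. For $\Omega\colon L\to L'$,
put $\Omega*\sigma=c_{\sigma,L'}\circ(\Omega\sigma)\circ c_{\sigma,L}^{-1}$. In $\DCat$ the
corresponding formulas are
\begin{equation}\label{twisted}
(\phi*\sigma)(x\sigma)=\beta_\sigma(a)_*\phi(x),\qquad
(\Phi*\sigma)_{x\sigma}=\beta_\sigma(a)_*\Phi_x.
\end{equation}
\end{definition}

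\begin{explanation}
Suppose $\D$ is tight. The constraints of $\mu_n$ are then the inverses of the distributivity
isomorphisms, and their chosen lifts are invertible. So $\DCat$ is Yau's $\Cat$-multicategory,
and $\Fib(\D)$ without its action is his non-symmetric one. He shows in \cite[\S7.3]{yau} that
$L\mapsto L\sigma$ rarely preserves $\Fib(\D)$. The action used here is $L\mapsto L*\sigma$.
\end{explanation}

\begin{theorem}\label{thm:fixed}
For every small bipermutative category $\D$, the actions above make $\DCat$ and $\Fib(\D)$ into
$\Cat$-multicategories, and $\grod\colon\DCat\to\Fib(\D)$ is a $\Cat$-multiequivalence. Taking
total categories is a pseudo symmetric $\Cat$-multifunctor $U\colon\Fib(\D)\to\Perm$, with
$U_{\sigma;L}=c_{\sigma,L}^{-1}$. It lands in $\Permsg$ when $\D$ is tight.
\end{theorem}
\begin{proof}
We claim that
\begin{align*}
c_{\mathrm{id},L}=1,\qquad c_{\sigma\tau,L}&=c_{\tau,L*\sigma}\circ(c_{\sigma,L}\,\tau),\\
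c_{\bar\sigma,\gamma(L;L_1,\dots,L_n)}&=\gamma(c_{\sigma,L};1,\dots,1),\\
c_{\tau_1\times\dots\times\tau_n,\gamma(L;L_1,\dots,L_n)}
&=\gamma(1;c_{\tau_1,L_1},\dots,c_{\tau_n,L_n}).
\end{align*}
In each equation both sides are chosen, by Lemma \ref{lem:transport}. They have the same source,
by the axioms of $\Fib$. They lie over the images of two parallel morphisms of $E\Sigma$, and
parallel morphisms there are equal. Uniqueness in Lemma \ref{lem:transport} proves the claim.

In particular the two sides have the same target. These equalities of targets are the action
axioms and the two equivariance axioms for $*$ on 1-cells. On 2-cells, the two sides of each axiom
are conjugates of one 2-cell of $\Fib$ by the two sides of the corresponding equation above, so
they agree. Thus $\Fib(\D)$ is a $\Cat$-multicategory. Inverting the equations gives
\eqref{P1}--\eqref{P3} for $U$. The definition of $\Omega*\sigma$ says that $U_{\sigma;L}$ is
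natural in $L$.

The bijections of Lemma \ref{lem:cells} respect the base and carry \eqref{twisted} to $*$.
Essential surjectivity over a fixed base was shown in the proof of Theorem \ref{thm:global}. So
$\DCat$ is a $\Cat$-multicategory, and Theorem \ref{thm:whitehead} applies to $\grod$.
\end{proof}

\section{Rectification up to Equivalence}\label{sec:rect}

Let $F\colon\M\to\Perm$ be any pseudo symmetric $\Cat$-multifunctor. We define the obstruction to
symmetry and show that it is invariant. When it vanishes, we replace the objects of each $FX$ by
formal expressions and then identify expressions that differ by permutations.

\subsection*{Isotropy Automorphisms}

\begin{definition}
An \emph{isotropy automorphism} of $F$ is a morphism $F_{\sigma;\phi}(x)$ with $\phi\sigma=\phi$
and $x\sigma=x$. We say that $F$ has \emph{trivial isotropy} if all of these are identities.
\end{definition}

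\begin{lemma}\label{lem:invariant}
Let $\theta\colon F\to F'$ be a transformation whose components are equivalences of categories.
Then $F$ has trivial isotropy if and only if $F'$ does.
\end{lemma}
\begin{proof}
The functors $\theta$ are faithful and send isotropy automorphisms to isotropy automorphisms. So
trivial isotropy passes from $F'$ to $F$.

Conversely, let $\phi\sigma=\phi$, and let $y=y\sigma$ be a tuple of objects for $F'$. Making one
choice for each cycle of $\sigma$, we find a tuple $x$ and isomorphisms $u\colon\theta x\to y$ with
$x\sigma=x$ and $u\sigma=u$. By naturality, $F'_{\sigma;\phi}(y)$ is the conjugate of
$\theta(F_{\sigma;\phi}(x))$ by $(F'\phi)(u)$.
\end{proof}

\subsection*{Formal Expressions}

\begin{definition}
We define \emph{atoms} and \emph{terms} of color $X$, for all objects $X$ of $\M$, by simultaneous
induction.
\begin{itemize}
\item Each object $a$ of $FX$ gives an atom $[a]$ of color $X$.
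\item A term of color $X$ is a symbol $(\phi;s_1,\dots,s_n)$, where $n\ge0$,
$\phi\colon(X_1,\dots,X_n)\to X$ is a 1-cell, and $s_i$ is an atom of color $X_i$.
\item A list of two or more terms of color $X$, none of them a sum, is an atom of color $X$. Here a
\emph{sum} is a term $(1_X;s)$ in which $s$ is a list.
\end{itemize}
Let $T(X)$ be the set of terms of color $X$ together with a new element $0$.

We identify $T(X)$ with the free monoid on the terms that are not sums: $0$ is the empty word, and
the sums are the words of length at least two. This defines $\oplus$ on $T(X)$. A 1-cell $\psi$
acts on terms $t_j=(\phi_j;s^j)$ by
\[\psi(t_1,\dots,t_k)=\big(\gamma(\psi;\phi_1,\dots,\phi_k);s^1,\dots,s^k\big),\]
and the value is $0$ if some $t_j$ is $0$. This action is unital and associative.

Define the \emph{value} $\ev$ by $\ev\,0=0$, $\ev[a]=a$, and $\ev(\phi;s)=(F\phi)(\ev\,s)$. The
value of a list is the sum of the values of its entries. Let $\widetilde FX$ be the category with
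object set $T(X)$ whose morphisms $t\to t'$ are the morphisms $\ev\,t\to\ev\,t'$ of $FX$.
\end{definition}

\begin{lemma}\label{lem:terms}
The categories $\widetilde FX$ form a pseudo symmetric $\Cat$-multifunctor, and
$\ev\colon\widetilde F\to F$ is a transformation whose components are strict symmetric monoidal
equivalences.
\end{lemma}
\begin{proof}
The functor $\ev$ is fully faithful, and it is surjective on objects since $\ev(1_X;[a])=a$. On
objects it preserves $0$, $\oplus$, and the action of 1-cells. This uses that $F$ preserves units
and composition and that multilinear functors preserve $0$.

Consequently the operations on morphisms lift uniquely along $\ev$. So do the braidings, the
constraints, the images of 2-cells, and the pseudo symmetry isomorphisms. The equations that the
axioms impose on objects say that $\oplus$ is a monoid structure and that the action is unital,
associative, and absorbs $0$. These hold in $T$. All other axioms are equations between parallel
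morphisms, and they hold because $\ev$ is faithful.
\end{proof}

\subsection*{Rearrangements}
From now on we omit $\ev$ from the notation.

\begin{definition}
\emph{Rearrangements} are the following morphisms, defined inductively between atoms and between
elements of $T(X)$.
\begin{itemize}
\item The identities of $0$ and of the atoms $[a]$.
\item The morphisms $f_1\oplus\dots\oplus f_k$ between lists $(t_1,\dots,t_k)$ and
$(t'_1,\dots,t'_k)$, where each $f_i\colon t_i\to t_i'$ is a rearrangement.
\item The morphisms
\begin{equation}\label{rearr}
(F\phi)(f)\circ F_{\sigma;\phi}(s')\colon(\phi\sigma;s'\sigma)\longrightarrow(\phi;s),
\end{equation}
where each $f_i\colon s_i'\to s_i$ is a rearrangement of atoms.
\end{itemize}
Two expressions joined by a rearrangement are called \emph{related}.
\end{definition}

\begin{lemma}\label{lem:rearr}
\leavevmode
\begin{enumerate}
\item The rearrangements form a subgroupoid of $\widetilde FX$ that contains every object.
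\item They are closed under $\oplus$ and under every functor $\widetilde F\psi$.
\item They include all components of the pseudo symmetry isomorphisms of $\widetilde F$.
\item If $F$ has trivial isotropy, then parallel rearrangements are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
Related expressions have the same depth of nesting. We use induction on this depth, treating atoms
and terms together. For atoms each inductive step is immediate.

(i) Identities are obtained from $\sigma=\mathrm{id}$. Naturality and \eqref{P1} give
\[(F\phi)(f)\circ F_{\sigma;\phi}\circ F(\phi\sigma)(g\sigma)\circ F_{\tau;\phi\sigma}
=(F\phi)(fg)\circ F_{\sigma\tau;\phi}.\]
So the morphisms \eqref{rearr} are closed under composition. Taking $\tau=\sigma^{-1}$ and
$g=f^{-1}$ gives inverses.

(ii) A sum is related only to sums, and a rearrangement between sums is a rearrangement between
their lists. Hence a rearrangement in $T(X)$ is the same as a letter-by-letter rearrangement of
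words of equal length. This gives closure under $\oplus$.

Apply $F\psi$ to rearrangements $(F\phi_j)(f^j)\circ F_{\tau_j;\phi_j}$, and put
$\chi=\gamma(\psi;\phi_1,\dots,\phi_k)$. By \eqref{P3} the result is
$(F\chi)(f^1,\dots,f^k)\circ F_{\tau_1\times\dots\times\tau_k;\chi}$, which has the form
\eqref{rearr}. If one of the inputs is $1_0$, the result is $1_0$.

(iii) By \eqref{P2}, the component of $\widetilde F_{\sigma;\psi}$ at terms $(\phi_j;s^j)$ is
$F_{\bar\sigma;\chi}(s^1,\dots,s^k)$. This has the form \eqref{rearr}. At a tuple with an entry $0$
the component is $1_0$.

(iv) By (i) it suffices to show that every rearrangement from a term $(\phi;s)$ to itself is the
identity. We may replace the term by a related one, so we may assume that related entries of $s$
are equal. A rearrangement from $(\phi;s)$ to itself has the form \eqref{rearr} with
$\phi\sigma=\phi$ and $s'\sigma=s$. Each $s_i'$ is then an entry of $s$ related to $s_i$. Hence
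$s'=s$, and each $f_i$ is an identity by induction. What remains is $F_{\sigma;\phi}(s)$ with
$s\sigma=s$, an isotropy automorphism.
\end{proof}

\begin{theorem}[Rectification]\label{thm:rect}
A pseudo symmetric $\Cat$-multifunctor $F\colon\M\to\Perm$ is equivalent to a $\Cat$-multifunctor
if and only if it has trivial isotropy. In that case there are a $\Cat$-multifunctor $G$ and
transformations $F\leftarrow\widetilde F\to G$ whose components are strict symmetric monoidal
equivalences. If $F$ lands in $\Permsg$, then so do $\widetilde F$ and $G$.
\end{theorem}
\begin{proof}
A $\Cat$-multifunctor has identity pseudo symmetry isomorphisms, so necessity follows from Lemma
\ref{lem:invariant}.

Suppose $F$ has trivial isotropy. Let the objects of $GX$ be the classes of related elements of
$T(X)$. Let its morphisms be the morphisms of $\widetilde FX$ modulo composition with rearrangements
on both sides. To compose two classes, insert the unique rearrangement between the relevant
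endpoints. By Lemma \ref{lem:rearr} (i) and (iv), $GX$ is a category, and the projection
$\widetilde FX\to GX$ is fully faithful and surjective on objects.

By Lemma \ref{lem:rearr} (ii), the functors $\oplus$ and $\widetilde F\psi$ descend to these
quotients. Naturality with respect to rearrangements shows that the braidings, the constraints, the
images of 2-cells, and the pseudo symmetry isomorphisms descend too. They satisfy the axioms because
the projections are surjective. So $G$ is pseudo symmetric and $\widetilde F\to G$ is a
transformation.

By Lemma \ref{lem:rearr} (iii), each $G_{\sigma;\psi}$ has identity components. Since it is a 2-cell
of $\Perm$, the multilinear functors $G(\psi\sigma)$ and $(G\psi)\sigma$ are equal, constraints
included. Naturality of $G_{\sigma;\psi}$ in $\psi$ gives the same equality for 2-cells. Thus $G$ is
a $\Cat$-multifunctor. Lemma \ref{lem:terms} supplies the other transformation. Both constructions
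preserve invertibility of constraints.
\end{proof}

\begin{example}
If no nonidentity permutation fixes a 1-cell of $\M$, then every pseudo symmetric
$\Cat$-multifunctor $\M\to\Perm$ is equivalent to a symmetric one.
\end{example}

\section{Rectification up to Stable Equivalence}\label{sec:stable}

We first show that symmetry restricts the homotopy types of the values. We then show that the stable
form of the isotropy obstruction is invariant. Finally we divide it out and apply Theorem
\ref{thm:rect}.

\subsection*{Symmetry Forces Strict 1-Types}
The first lemma combines Deligne's strictification with an Eckmann--Hilton argument.

\begin{lemma}\label{lem:onetype}
Let $C$ be a small permutative category. Suppose that for each object $a$ there is an object $c$ such
that $\xi_{a,a}\oplus1_c$ is an identity. Then $KC$ is a strict 1-type.
\end{lemma}
\begin{proof}
\emph{Step 1: trivial self-braidings.} For parallel morphisms put $f\sim g$ if
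$f\oplus1_c=g\oplus1_c$ for some $c$. By naturality of $\xi$, this is a congruence compatible with
$\oplus$. Let $C'$ be the quotient. The map of nerves is surjective, and two simplices with the same
image become equal after adding an object. So every element of the kernel of the map of chain
complexes is annihilated by a translation. The map on homology therefore becomes an isomorphism after
inverting $\pi_0$. By (K1), $KC\simeq KC'$. In $C'$ every $\xi_{a,a}$ is an identity.

\emph{Step 2: strict commutativity.} The permutations that fix a list of objects are generated by
transpositions of equal entries. Each of these acts on the sum by a conjugate of
$1\oplus\xi_{a,a}\oplus1$, hence trivially in $C'$. So the sums of the various orderings of a finite
multiset of objects are identified by unique coherence isomorphisms. Let $S$ have these multisets as
objects, and the morphisms of $C'$ between their sums as morphisms. Then $S$ is a commutative monoid
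in $\Cat$ under union, which we write $+$. It is equivalent to $C'$ as a symmetric monoidal category.

\emph{Step 3: inverting the objects.} Let $S'$ be the filtered colimit of copies of $S$ along
translations by objects. It is a commutative monoid in $\Cat$ whose objects form a group $V$. By (K1),
$KS\simeq KS'$ and $\Omega^\infty KS'\simeq BS'$. For $f\colon a\to b$ and $g\colon b\to c$ in $S'$
we have
\[gf+1_b=(g+1_b)(f+1_b)=(1_b+g)(f+1_b)=f+g.\]
Let $N$ be the commutative monoid of morphisms with source $0$. Every morphism with source $a$ is
uniquely $n+1_a$ with $n\in N$. By the displayed identity, composition adds the elements of $N$.

So $S'$ is the translation category for the action of $N$ on $V$ through the target map. Consider the
functor from $S'$ to the translation groupoid for the action of the group completion $N^{\mathrm{gp}}$
on $V$. Its comma categories are isomorphic to the translation category of $N$ acting on
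$N^{\mathrm{gp}}$, which is filtered. By Quillen's Theorem A \cite{quillen}, $BS'$ is equivalent to the
classifying space of a groupoid. Hence $\pi_nKS'=0$ for $n\ge2$. The braiding of $S'$ is the identity,
so (K2) completes the proof.
\end{proof}

\begin{definition}
Let $\tau\in\Sigma_2$ be the transposition. A multicategory \emph{has a unit} if it has an object $J$,
a 0-ary morphism $u$ into $J$, and for each object $X$ a binary morphism $\alpha_X\colon(J,X)\to X$,
such that $\gamma(\alpha_X;u,1_X)=1_X$ and $\alpha_J\tau=\alpha_J$.
\end{definition}

The multicategory of a symmetric monoidal category has a unit, namely the monoidal unit.

\begin{lemma}\label{lem:unit}
If $\M$ has a unit and $G\colon\M\to\Permsg$ is a multifunctor, enriched or not, then every $KGX$ is a
strict 1-type.
\end{lemma}
\begin{proof}
Put $H=G\alpha_J$ and $v=Gu$. Then $H\tau=H$, and both $H(v,-)$ and $H(-,v)$ are the identity 1-linear
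functor. Consider the 2-by-2 axiom for $H$ with all four arguments equal to $v$. On each side the
constraints applied first are identities. The constraints applied second are
\[H(v,v\oplus v)^{\oplus2}\to H(v\oplus v,v\oplus v)\quad\text{and}\quad
H(v\oplus v,v)^{\oplus2}\to H(v\oplus v,v\oplus v).\]
These are one and the same isomorphism $d$, because $H\tau=H$. The axiom reads
$d=d\circ(1_v\oplus\xi_{v,v}\oplus1_v)$. So $1_v\oplus\xi_{v,v}\oplus1_v$ is an identity.

For $a\in GX$, the strong symmetric monoidal functor $(G\alpha_X)(-,a)$ sends $v$ to $a$. Hence
$1_a\oplus\xi_{a,a}\oplus1_a$ is an identity, and so is its conjugate $\xi_{a,a}\oplus1_{a\oplus a}$.
Apply Lemma \ref{lem:onetype}.
\end{proof}

\subsection*{Isotropy Classes}
For a permutative category $C$, let $\Pi C$ be its fundamental groupoid, and put
\[\kappa(C)=\pi_1KC/\eta\,\pi_0KC.\]
By (K1), an automorphism $f$ in $\Pi C$ has a class $|f|\in\kappa(C)$, and every element of $\kappa(C)$
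is such a class. The class is additive under composition and $\oplus$, invariant under conjugation, and
natural for 1-linear functors. By (K2) it vanishes on permutations of equal summands.

\begin{definition}
For a pseudo symmetric $\Cat$-multifunctor $F\colon\M\to\Permsg$, let $I_F(X)\subset\kappa(FX)$ be the
subgroup generated by the classes of the isotropy automorphisms in $FX$. We write $I_F=0$ if all these
subgroups vanish.
\end{definition}

\begin{lemma}\label{lem:stableinv}
Let $\theta\colon F\to F'$ be a transformation whose components are stable equivalences. Then $I_F=0$ if
and only if $I_{F'}=0$.
\end{lemma}
\begin{proof}
The isomorphism $\kappa(FX)\to\kappa(F'X)$ sends $I_F(X)$ into $I_{F'}(X)$. This gives one implication.

Suppose $I_F=0$. We prove $|F'_{\sigma;\phi}(x)|=0$ for all isotropy automorphisms by induction on the
order of $\sigma$, starting from \eqref{P1}. Fix $\phi=\phi\sigma$. A tuple $x=x\sigma$ is given by one
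object $y_l$ for each cycle of $\sigma$. Put $h(y_1,\dots,y_r)=|F'_{\sigma;\phi}(x)|$. By naturality,
$h$ depends only on the components containing the $y_l$.

We claim that $h$ is additive in each variable. Suppose $x$ has the value $y\oplus y'$ on a cycle. Let
$W$ be the set of ways to select the first or second summand at each position of that cycle. For $w\in W$
let $x^w$ be the resulting tuple, so that $x^w\sigma=x^{w\sigma}$. Iterated constraints give an
isomorphism
\[\textstyle\bigoplus_{w\in W}(F'\phi)(x^w)\longrightarrow(F'\phi)(x).\]
By the 2-by-2 axiom, changing the order in which the variables are expanded only reorders the summands.
Now $F'_{\sigma;\phi}$ commutes with the constraints. So $F'_{\sigma;\phi}(x)$ is conjugate to the
automorphism of the sum that permutes the summands and applies the isomorphisms
\[F'_{\sigma;\phi}(x^w)\colon(F'\phi)(x^{w\sigma})\longrightarrow(F'\phi)(x^w).\]

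Consider a $\sigma$-orbit in $W$, of size $d$ and containing $w$. After a further conjugation, all its
summands are equal and all but one of its isomorphisms are identities. The remaining one is the composite
around the orbit, which is $F'_{\sigma^d;\phi}(x^w)$ by \eqref{P1}. Permutations of equal summands have
class zero. Therefore
\[|F'_{\sigma;\phi}(x)|=\sum_{\text{orbits}}|F'_{\sigma^d;\phi}(x^w)|.\]
Each term is the class of an isotropy automorphism, and $d$ divides the order of $\sigma$. If $d>1$ then
$\sigma^d$ has smaller order, so the term vanishes by induction. The orbits with $d=1$ are the two constant
selections. This proves the claim.

Thus $h$ extends to a function that is additive in each variable on the relevant groups $\pi_0KF'X_i$.
These groups are generated by the objects in the image of $\theta$. On tuples of such objects $h$ vanishes,
since $I_F=0$. Hence $h=0$.
\end{proof}

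\subsection*{The Symmetric Approximation}

\begin{lemma}\label{lem:approx}
Every pseudo symmetric $\Cat$-multifunctor $F\colon\M\to\Permsg$ admits a transformation
$F\to\overline F$ with the following properties.
\begin{enumerate}
\item $\overline F\colon\M\to\Permsg$ has trivial isotropy.
\item Each $K\overline FX$ is a strict 1-type.
\item The map $KFX\to K\overline FX$ is an isomorphism on $\pi_0$. On $\pi_1$ it is the quotient map onto
$\kappa(FX)/I_F(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The construction $\Pi$ preserves finite products and natural transformations, so $\Pi F$ is a pseudo
symmetric $\Cat$-multifunctor. For parallel morphisms of $\Pi FX$ put $f\sim g$ if
$|g^{-1}f|\in I_F(X)$. This is a congruence compatible with $\oplus$. Let $\overline FX$ be the quotient.

Take a 1-cell $\psi$ and fix objects in all variables of $F\psi$ but one. This gives a 1-linear functor.
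By \eqref{P3}, it sends an isotropy automorphism for $(\sigma,\phi)$ to an isotropy automorphism for
$1\times\dots\times\sigma\times\dots\times1$ and $\gamma(\psi;1,\dots,\phi,\dots,1)$. So it respects the
subgroups $I_F$, and $\Pi F\psi$ respects $\sim$ in each variable. All the structure of $\Pi F$ therefore
descends to $\overline F$.

Property (i) holds by construction. Since $|\xi_{a,a}|=0$, Lemma \ref{lem:onetype} gives (ii). The
categories $FX$ and $\overline FX$ have the same components. The class map embeds each automorphism group
of $\overline FX$ in $\kappa(FX)/I_F(X)$. These embeddings are compatible with translation, and their
images exhaust the group. So (iii) follows from (K1).
\end{proof}

\begin{theorem}[Stable Rectification]\label{thm:stable}
Suppose $\M$ has a unit. A pseudo symmetric $\Cat$-multifunctor $F\colon\M\to\Permsg$ is stably equivalent
to a $\Cat$-multifunctor if and only if every $KFX$ is a strict 1-type and $I_F=0$.
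\end{theorem}
\begin{proof}
Necessity follows from Lemmas \ref{lem:unit} and \ref{lem:stableinv}. If the two conditions hold, then the
components of $F\to\overline F$ are stable equivalences by Lemma \ref{lem:approx}. Apply Theorem
\ref{thm:rect} to $\overline F$.
\end{proof}

\section{Criteria for Symmetry of the Grothendieck Construction}\label{sec:criteria}

Let $\D$ be a small bipermutative category. In this section $\grod$ denotes the pseudo symmetric composite
$\DCat\to\Fib(\D)\to\Perm$. Its pseudo symmetry isomorphisms have components $(\beta_\sigma(a),1)^{-1}$.
To apply the preceding theorems we need free objects in $\DCat$.

\subsection*{Free Objects}
Write $kc$ for the $k$-fold sum of $c$, and similarly in the fibers.

\begin{definition}
For an object $c$ of $\D$, define discrete categories
\[J_c(d)=\textstyle\coprod_{k\ge0}\D(kc,d)/\Sigma_k.\]
They form an object of $\DCat$, with $f_*[g]=[fg]$, with $[g]+[h]=[g\oplus h]$, and with $e=[1_0]$ in the
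summand $k=0$. Let $\iota=[1_c]$ in the summand $k=1$.
\end{definition}

\begin{lemma}\label{lem:free}
Let $H\colon\D\times B_2\times\dots\times B_n\to B$ be $n$-linear. Then $\phi\mapsto\phi(\iota,-)$ is a
bijection from the 1-cells $(J_c,Y_2,\dots,Y_n)\to X$ of $\Ind$ over $H$ to the 1-cells
$(Y_2,\dots,Y_n)\to X$ over $H(c,-)$. In particular, 1-cells $(J_{a_1},\dots,J_{a_n})\to X$ of $\DCat$
correspond bijectively to objects of $X(a_1\otimes\dots\otimes a_n)$.
\end{lemma}
\begin{proof}
Let $\partial_k\colon kH(c,b)\to H(kc,b)$ be the iterated first constraint. We have $[g]=g_*(k\iota)$. So
a 1-cell $\phi$ with $\phi(\iota,-)=\psi$ must be given by
\[\phi([g],y)=\big(H(g,1)\circ\partial_k\big)_*\big(k\,\psi(y)\big).\]

Conversely, take this as the definition of $\phi$. It is independent of the representative $g$, because
$\partial_k$ is $\Sigma_k$-equivariant and $k\,\psi(y)$ is fixed by $\Sigma_k$. It is natural because
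$\partial_k$ and $\psi$ are. Equation \eqref{I1} follows from the unity axioms for $H$ and $\psi$.
Equation \eqref{I2} in the first variable follows from
$\partial_{k+l}=H^2_1\circ(\partial_k\oplus\partial_l)$ and the naturality of $H^2_1$.

For $i\ge2$, the 2-by-2 axiom and induction on $k$ give
\[\partial_k\circ kH^2_i=H^2_i\circ(\partial_k\oplus\partial_k)\circ\rho,\]
where $\rho$ is the shuffle of the $2k$ summands. Moreover
$\rho_*\big(k(\psi y+\psi y')\big)=k\,\psi y+k\,\psi y'$. Together with \eqref{I2} for $\psi$ and the
naturality of $H^2_i$, this gives \eqref{I2} in the $i$-th variable.

The last assertion follows by applying the first one $n$ times.
\end{proof}

\begin{lemma}\label{lem:dcat}
$\DCat$ has a unit. The isotropy automorphisms of $\grod$ in $\gro X$ are exactly the morphisms
$(\beta_\sigma(a),1)^{-1}$ at the objects $(a_1\otimes\dots\otimes a_n,x)$ with $a\sigma=a$ and
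$\beta_\sigma(a)_*x=x$.
\end{lemma}
\begin{proof}
Let $\tu$ be the multiplicative unit of $\D$. Take $J=J_{\tu}$ and $u=\iota$. Let $\alpha_X$ correspond to
$1_X$ under Lemma \ref{lem:free}. Since $\beta_{\tu,\tu}=1$, both $\alpha_J$ and $\alpha_J*\tau$ send
$(\iota,\iota)$ to $\iota$. So they are equal.

Every isotropy automorphism has the stated form, by \eqref{twisted}. Conversely, given $a$, $\sigma$, and
$x$ as stated, let $\phi\colon(J_{a_1},\dots,J_{a_n})\to X$ correspond to $x$. Then $\phi*\sigma$ has the
same source and corresponds to $\beta_\sigma(a)_*x=x$. So $\phi*\sigma=\phi$. Its isotropy automorphism at
the objects $(a_i,\iota)$ is the given morphism.
\end{proof}

\subsection*{Main Theorem}

\begin{theorem}\label{thm:criteria}
Let $\D$ be a small bipermutative category.
\begin{enumerate}
\item $\grod\colon\DCat\to\Perm$ strictly preserves the symmetric group actions if and only if every
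$\beta_{a,b}$ is an identity.
\item It is equivalent to a $\Cat$-multifunctor if and only if every $\beta_{a,a}$ is an identity.
\item Suppose $\D$ is tight. Then $\grod\colon\DCat\to\Permsg$ is stably equivalent to a
$\Cat$-multifunctor if and only if, for every $X$, the spectrum $K(\gro X)$ is a strict 1-type and the
automorphisms in Lemma \ref{lem:dcat} represent zero in $\pi_1K(\gro X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) If $\beta$ is the identity, then so are the 2-cells $\beta_\sigma$ and their chosen lifts. Conversely,
suppose the actions are preserved. Let $\phi\colon(J_a,J_b)\to J_{a\otimes b}$ correspond to $\iota$.
Evaluating $\grod(\phi*\tau)=(\grod\phi)\tau$ at $((b,\iota),(a,\iota))$ gives
\[(b\otimes a,[\beta_{a,b}])=(a\otimes b,[1_{a\otimes b}]).\]
Both classes lie in the summand $k=1$, where nothing is identified. So $\beta_{a,b}=1_{a\otimes b}$.

(ii) Suppose all $\beta_{a,a}$ are identities. If a tuple satisfies $a\sigma=a$, then $\sigma$ is a product
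of transpositions of equal entries. So $\beta_\sigma(a)$ is a composite of conjugates of morphisms
$1\otimes\beta_{b,b}\otimes1$, and is an identity. By Lemma \ref{lem:dcat}, $\grod$ has trivial isotropy.
Conversely, let $X$ be constant at the terminal category. Then $\gro X\cong\D$, and every $\beta_{a,a}$ is
an isotropy automorphism. Theorem \ref{thm:rect} gives both implications.

(iii) Combine Theorem \ref{thm:stable} with Lemma \ref{lem:dcat}, noting that $\kappa=\pi_1K$ when the
$K$-theory is a strict 1-type.
\end{proof}

The next two examples show that the three conditions are different.

\begin{example}[Rings with a Bracket]
Let $R$ be a commutative ring with an antisymmetric biderivation $\{-,-\}$. Let $\D$ be the groupoid with
object set $R$ whose morphisms are the automorphisms $(u,a)\colon a\to a$ for $u\in R$, composed by adding
the $u$'s. Put
\[(u,a)\oplus(v,b)=(u+v,a+b),\qquad(u,a)\otimes(v,b)=(ub+av,ab),\]
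and $\beta_{a,b}=(\{a,b\},ab)$. Take the additive braiding and the factorization morphisms to be identities.
Antisymmetry gives the symmetry axiom, the Leibniz rule gives the hexagon axiom, and biadditivity gives
compatibility with factorization. So $\D$ is tight bipermutative, and it satisfies Yau's necessary condition
$a\otimes b=b\otimes a$.

For $\ZZ[s,t]$ with the Poisson bracket $\{s,t\}=1$, condition (ii) holds and (i) fails. For
$\mathbb{F}_2[t]$ with $\{a,b\}=\frac{da}{dt}\frac{db}{dt}$, even (iii) fails, because $\beta_{t,t}$ is
nonzero in $\pi_1K\D=R$.
\end{example}

\begin{example}[Finite Sets]
Suppose $\D$ is tight and has a terminal object $t$, with unique morphisms $!\colon a\to t$. Then $Xt$ is a
commutative monoid in $\Cat$ under $!_*(x+y)$. The functor $\gro X\to Xt$ given by $(a,x)\mapsto{!_*x}$ is
strict symmetric monoidal. It is left adjoint to the inclusion of the fiber, so it is a stable equivalence.
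It sends every $(f,1)$ to an identity. By Lemma \ref{lem:onetype}, condition (iii) holds.

This applies to finite sets and to pointed finite sets, with the bipermutative structures of
\cite[\S2.3]{yau}. In both cases (ii) fails, since $\beta_{2,2}\ne1$. For finite sets and bijections, and for
Mandell's category $\cA$, even (iii) fails. Indeed the sphere spectrum occurs as some $K(\gro X)$, by the
Barratt--Priddy--Quillen theorem and by (K3), respectively.
\end{example}

\section{The Best Symmetric Approximation of Inverse $K$-Theory}\label{sec:invK}

We recall what we need about $\cP\colon\GCat\to\Permsg$ from \cite[\S\S10.1, 10.3]{yau}. The category $\cP X$
is a Grothendieck construction over Mandell's category $\cA$. Its objects are finite lists of pairs
$(m_i,z_i)$, called \emph{blocks}, with $m_i\ge1$ and $z_i\in X(m_i)$. The sum is concatenation. A morphism of
$\cA$ is a function between the disjoint unions of the sets $\{1,\dots,m_i\}$ such that the preimage of each
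block is empty or lies in one block. The components of the pseudo symmetry isomorphisms of $\cP$ have the form
$(\rho,1)$, where $\rho$ maps each block bijectively onto a block.

\begin{lemma}\label{lem:IP}
$I_{\cP}=0$.
\end{lemma}
\begin{proof}
Let $(\rho,1)$ be an isotropy automorphism, and let $\pi$ be the permutation of blocks that it induces. Let
$\nabla$ be the morphism of $\cA$ that collapses each block to a one-element block. Then
\[(\nabla,1)\circ(\rho,1)=(\pi,1)\circ(\nabla,1).\]
So $(\rho,1)$ is conjugate in $\Pi\cP X$ to the automorphism $(\pi,1)$ of the list of blocks
$(1,\nabla_*z_i)$. This is a permutation of equal summands, so its class is zero.
\end{proof}

\begin{theorem}\label{thm:invK}
\leavevmode
\begin{enumerate}
\item For every multifunctor $G\colon\GCat\to\Permsg$, enriched or not, each $KGX$ is a strict 1-type. In
particular, no such $G$ satisfies $KGX\simeq K\cP X$ for all $X$.
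\item There are a $\Cat$-multifunctor $\cQ\colon\GCat\to\Permsg$ and a zigzag of transformations from $\cP$ to
$\cQ$ whose backward arrow has equivalences as components. The induced map $K\cP X\to K\cQ X$ is naturally
equivalent to the truncated Hurewicz map
\[K\cP X\longrightarrow\tau_{\le1}(H\ZZ\wedge K\cP X).\]
\item For $G$ as in \textup{(i)}, every map $K\cP X\to KGX$ factors uniquely through $K\cQ X$ in the stable
homotopy category.
\item For a given $X$, there is a multifunctor $G$ with $KGX\simeq K\cP X$ if and only if $K\cP X$ is a strict
1-type. The single choice $G=\cQ$ works for all such $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The multicategory $\GCat$ comes from a symmetric monoidal category \cite[\S9.1]{yau}, so Lemma
\ref{lem:unit} applies. By (K3) the sphere spectrum is $K\cP X$ for some $X$, and it is not a strict 1-type.

(ii) Apply Lemma \ref{lem:approx} to $\cP$, and then apply Theorem \ref{thm:rect} to $\overline{\cP}$. This gives
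$\cQ$ and the zigzag. Write $g\colon E\to E'$ for the map $K\cP X\to K\cQ X$. By Lemmas \ref{lem:approx} and
\ref{lem:IP}, $E'$ is a strict 1-type, and $g$ induces isomorphisms
\[\pi_0E\cong\pi_0E'\qquad\text{and}\qquad\pi_1E/\eta\pi_0E\cong\pi_1E'.\]
A connective spectrum has $H_0=\pi_0$ and $H_1=\pi_1/\eta\pi_0$. So $g$ is an isomorphism on $H_0$ and $H_1$, and
both natural maps in
\[E'\longrightarrow\tau_{\le1}(H\ZZ\wedge E')\longleftarrow\tau_{\le1}(H\ZZ\wedge E)\]
are equivalences.

(iii) By (i), $KGX\simeq HA\vee\Sigma HB$ for some $A$ and $B$. Maps into this spectrum are classified by
$H^0(-;A)\oplus H^1(-;B)$. By the universal coefficient theorem, $g$ induces isomorphisms on both groups.

(iv) Necessity is (i). If $E$ is a strict 1-type, then $g$ is an isomorphism on all homotopy groups.
\end{proof}

\begin{explanation}
Localization does not remove the obstruction. If $X$ models the spectrum $S^2$, then $\pi_2K\cP X=\ZZ$, whereas
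$\pi_2KGX=0$ for every multifunctor $G$. So there is no symmetric model rationally or after localizing at any
prime. In this sense Yau's pseudo symmetry theorem for inverse $K$-theory is optimal.
\end{explanation}

\appendix
\section{Open Questions}

\begin{question}[Non-Split Opfibrations]
Lemma \ref{lem:transport} uses splitness to make $L\mapsto L*\sigma$ a strict action. What is the analogue of
Theorem \ref{thm:fixed} for pseudo functors and cloven opfibrations? Compare \cite[Appendix A]{yau}.
\end{question}

\begin{question}[An Intrinsic Stable Criterion]
Theorem \ref{thm:criteria} (iii) assumes tightness and refers to all objects of $\DCat$. Can it be stated in terms
of $\D$ alone, as parts (i) and (ii) are, and extended to bases that are not tight?
\end{question}

\end{document}
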